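# Existence of phantom categories on noncommutative projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that noncommutative projective spaces of high dimension can contain phantom categories. In fact, every phantom lying in a category with a full exceptional collection occurs on one of them, supported at finitely many points.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Proof of the main theorem. Appendix A. Proof of Lemma 2.1.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. A *phantom category* is a nonzero admissible subcategory of the derived category of a smooth projective variety whose Grothendieck group and Hochschild homology both vanish.

Kuznetsov [Ku] expected Hochschild homology to detect every admissible subcategory, which would bound the length of semi-orthogonal decompositions. The first phantoms came from surfaces of general type [GO, BGKS]. Pirozhkov [Pi] then proved that $\mathbb P^2$ and the other del Pezzo surfaces have none, and Borisov and Kemboi [BK] treated further rational surfaces. Krah showed that a full exceptional collection is no obstruction.

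**Theorem 1.1** (= [Kr, Theorem 1.1]). *The blow-up of $\mathbb P^2_{\mathbb C}$ at ten general points admits a phantom category.*

Phantoms are now known on other rational surfaces [K+, MXY] and over directed dg quivers with three vertices [LS]. Murai raised the question for Artin–Schelter (AS-)regular algebras, and proved the following.

**Theorem 1.2** (= [Mu, Theorem 1.3]). *Let $A$ be the three-dimensional quadratic AS-regular algebra attached to a smooth cubic curve and a translation of infinite order. Then $D^b\operatorname{qgr}(A)$ contains no phantom.*

He conjectured the same conclusion for all noncommutative projective planes. In this paper we ask whether the absence of phantoms is a feature of noncommutative projective spaces as such.

By a *noncommutative $\mathbb P^n$* we mean $\operatorname{qgr}(A)$, where $A$ is a noetherian Koszul AS-regular domain of dimension $n+1$ with Hilbert series $(1-s)^{-n-1}$. It has the Beilinson collection and the Euler form of $\mathbb P^n$. To our knowledge, no phantom on such a space was known. We show that they exist in the greatest possible variety.

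**Theorem 1.3** (= Theorem 3.5, MAIN RESULT). *Let $\mathcal P$ be an admissible subcategory of a category with a full exceptional collection, with $K_0(\mathcal P)=0$, and let $d\geq0$. Then some noncommutative $\mathbb P^n$ has more than $n^d$ pairwise completely orthogonal admissible subcategories equivalent to $\mathcal P$. All of them lie in the triangulated subcategory generated by finitely many point modules.*

The theorem applies to Krah's phantom. By Efimov's embedding theorem [Ef], it applies to every smooth and proper dg category with vanishing noncommutative motive. It also shows that no polynomial in $n$ bounds the length of semi-orthogonal decompositions of noncommutative $\mathbb P^n$'s, although $K_0$ has rank $n+1$.

The statement about supports has no commutative counterpart. On a connected smooth projective variety of positive dimension, an admissible subcategory with finite support is zero, since Serre duality makes it an orthogonal summand. Together with an easy converse (Proposition 2.3), the theorem determines exactly which categories occur in this way.

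**Corollary 1.4.** *The following are equivalent for a nonzero triangulated category $\mathcal P$.*

1. *$\mathcal P$ is a phantom which is admissible in a category with a full exceptional collection.*
2. *$\mathcal P$ is admissible on some noncommutative $\mathbb P^n$ with $n\geq1$, and lies in the triangulated subcategory generated by point modules.*

Our algebras are iterated Ore extensions involving roots of unity, and $n$ is very large. The method does not decide Murai's conjecture for planes, and it leaves the following open.

**Question 1.5.** What is the least $n$ for which a noncommutative $\mathbb P^n$ contains a phantom?

### 1.1. Outline

Section 2 collects conventions and three lemmas. We then construct a chain of fully faithful functors
$$\mathcal P\hookrightarrow D^0_{\Sigma_0}(R)\hookrightarrow D^z_\Sigma(C)\hookrightarrow D^z_\Sigma(U)\hookrightarrow D^b\operatorname{qgr}(A).$$
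The middle terms consist of graded modules concentrated in finitely many degrees.

In Section 3.1 we place $\mathcal P$ over the point $t=0$ of an affine line, using a dg algebra $R$ in which $t$ is not central. This is the only step that uses $K_0(\mathcal P)=0$. In Section 3.2 we substitute $t=h^{K^r}-1$ by means of only $O(K)$ quadratic equations, and obtain $C$. In Section 3.3 we replace $C$ by an ordinary iterated Ore extension $U$ on $O(K)$ generators, using Kostant's theorem.

In Section 3.4 we twist $U$ by a root of unity of order $K^2$, so that the eigenvalues of $h$ record the grading. Since $K^2$ is much larger than the number of generators, the grading can then be forgotten without changing any Ext group.

## 2. Preliminaries

Modules are left modules; for right modules, pass to opposite algebras. Triangulated categories are dg enhanced. We write $|y|$ for the cohomological degree, and use the Koszul sign rule for this degree only.

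### 2.1. Admissible subcategories and phantom categories

A full triangulated subcategory is *admissible* if its inclusion has both adjoints. Let $\mathcal P$ be admissible in a category with a full exceptional collection. We use the following standard facts.

- $\mathcal P\simeq\operatorname{Perf}\Lambda$ for a smooth and proper dg algebra $\Lambda$.
- $\mathcal P$ is saturated, so its image under a fully faithful exact functor to an Ext-finite category is admissible [BoK].
- $\mathcal P$ is admissible on a smooth projective variety [Or2, Theorem 5.8].
- $HH_\bullet(\mathcal P)\simeq K_0(\mathcal P)\otimes k$, by additivity.

In particular, a nonzero $\mathcal P$ is a phantom exactly when $K_0(\mathcal P)=0$.

A dg algebra is *finite cell* if it is free on finitely many homogeneous generators $b_1,b_2,\dots$ with $db_i\in k\langle b_1,\dots,b_{i-1}\rangle$.

**Lemma 2.1.** *Suppose that $K_0(\mathcal P)=0$. Let $H\neq0$ be a finite-dimensional graded vector space, and let $\Lambda\langle y_1,y_2\rangle$ be obtained by freely adjoining two homogeneous cocycles. Then $\operatorname{End}(H)\otimes\Lambda\langle y_1,y_2\rangle$ is quasi-isomorphic to a finite cell dg algebra.*

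This is a form of the vanishing of Efimov's Wall finiteness obstruction [Ef]. We give a direct proof in Appendix A.

### 2.2. Noncommutative projective spaces

A *point module* is a cyclic graded module with Hilbert series $(1-s)^{-1}$. A *quadratic Ore algebra* is an iterated Ore extension
$$U=k[u_1][u_2;\sigma_2,\delta_2]\cdots[u_n;\sigma_n,\delta_n]$$
in which each $\sigma_j$ rescales the $u_i$ by nonzero scalars, and each $\delta_j(u_i)$ has degree at most two.

**Lemma 2.2.** *For such a $U$ there are a noncommutative $\mathbb P^n$, say $\operatorname{qgr}(A)$, and a fully faithful functor $D(U)\to D(\operatorname{QGr}A)$ taking one-dimensional modules to point modules.*

*Proof.* Let $A$ be the Rees algebra of the degree filtration, with central homogenizing variable $u_0$. It is a graded iterated Ore extension on $n+1$ generators of degree one. It is therefore a noetherian AS-regular domain of dimension $n+1$ [AST]. Its PBW basis gives Koszulity and the Hilbert series.

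The $U$-modules are the graded $A[u_0^{-1}]$-modules. The resulting functor $j_*:\operatorname{Mod}U\to\operatorname{QGr}A$ is exact, and has an exact left adjoint $j^*$ with $j^*j_*=\mathrm{id}$. So it is fully faithful on derived categories. A one-dimensional module $M$ goes to the point module $M[u_0]$. ∎

Recall that $D^b\operatorname{qgr}(A)$ is a full subcategory of $D(\operatorname{QGr}A)$. It has the full exceptional collection $\mathcal O,\dots,\mathcal O(n)$ [Or1].

**Proposition 2.3.** *Let $\mathcal B$ be admissible on a noncommutative $\mathbb P^n$ with $n\geq1$. If $\mathcal B$ lies in the triangulated subcategory generated by point modules, then $K_0(\mathcal B)=0$.*

*Proof.* Hilbert series identify the Grothendieck group and Euler form with those of $\mathbb P^n$, and each point module has the class of a point. Hence the Euler form vanishes on $K_0(\mathcal B)$. This form is also unimodular, being a diagonal block of a block triangular unimodular form. ∎

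### 2.3. Graded dg algebras

Let $C$ be a dg algebra with an additional grading by a lattice $\mathbb L$. Suppose that $C_0=k[h]$, and that some integral linear form is positive on all other degrees occurring in $C$.

For $z\in k$ and $\sigma\in\mathbb L$, let $k^z_\sigma$ be the one-dimensional module in degree $\sigma$ on which $h=z$. For a finite set $\Sigma\subset\mathbb L$, let $D^z_\Sigma(C)$ be the derived category of graded dg modules whose cohomology is finite-dimensional, lies in the degrees $\Sigma$, and is killed by a power of $h-z$.

Filtering by the linear form shows that the $k^z_\sigma$ with $\sigma\in\Sigma$ generate $D^z_\Sigma(C)$ as a triangulated category. Full faithfulness may thus be tested on these objects. Their Ext groups are computed by the bar complex in the degrees $\Sigma-\Sigma$.

**Lemma 2.4.** *Let $C$ be any dg algebra graded by $\mathbb L\times\mathbb Z_{\geq0}$. Let $a$ be a central cocycle of degree $(0,1)$ with $|a|=0$, such that $C$ is free over $k[a]$. Fix a finite set $\Sigma\subset\mathbb L$ and $L\geq0$.*

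*Suppose that the bimodule $C$ has a resolution built from shifts of $C\otimes_{k[a]}C$, generated in degrees $(\lambda,e)$ such that $e\leq L$ whenever $\lambda\in\Sigma-\Sigma$. Then the functor*
$$M\longmapsto M[a]/a^{L+1}$$
*from $\mathbb L$-graded dg $C/(a-1)$-modules to graded dg $C$-modules is derived fully faithful on modules with cohomology in the degrees $\Sigma$.*

*Proof.* For an interval $I$, let $M_I$ be the subquotient of $M[a^{\pm1}]$ with last degree in $I$. We have $\operatorname{RHom}(M_{\geq i},M'_{<i})=0$ for every $i$. Together with localization at $a$, this gives
$$\operatorname{RHom}(M,M')=\operatorname{RHom}(M_{\geq0},M'_{\geq0}),$$
$$\operatorname{RHom}(M_{[0,L]},M'_{[0,L]})=\operatorname{RHom}(M_{\geq0},M'_{[0,L]}).$$
It remains to see that $\operatorname{RHom}(M_{\geq0},M'_{>L})=0$. Tensoring the resolution with $M_{\geq0}$ builds this module from free modules generated in degrees $(\sigma+\lambda,e)$, with $\sigma\in\Sigma$. By hypothesis $M'_{>L}$ has no cohomology in these degrees. ∎

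## 3. Proof of the main theorem

Fix a nonzero $\mathcal P=\operatorname{Perf}\Lambda$ as in Theorem 1.3.

### 3.1. A phantom over a point of the affine line

Let $\mathbb L_0=\mathbb Z^{m+1}$, with basis $\Sigma_0=\{e_0,\dots,e_m\}$. The linear form $e_j\mapsto j$ is called the *weight*. A subscript $\leq m$ denotes the quotient by the part of weight greater than $m$.

**Proposition 3.1.** *There are $m\geq1$, an even integer $p\geq2$, and a finite-dimensional $\mathbb L_0$-graded space $G$, lying in weights $1,\dots,m$ and cohomological degrees $\leq0$, with the following properties.*

1. *The algebra $T(G)[t]$ has a differential $d_0+td_1$. Here $d_0,d_1$ are derivations of the tensor algebra $T(G)$ which preserve the $\mathbb L_0$-grading and send $G$ into the free graded Lie algebra on $G$.*
2. *There are nonzero $\iota,\alpha\in G$ of degree $e_m-e_0$, killed by $d_0$ and $d_1$, with $|\iota|=-p$ and $|\alpha|=1-p$.*
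3. *Let $w$ have the same degrees as $\iota$, and put*
$$R=T(G)_{\leq m}[t]\oplus k[t]w,\qquad wt-tw=\iota,\qquad dw=\alpha,$$
*with all products of weight greater than $m$ equal to zero. Then $\mathcal P$ embeds fully faithfully in $D^0_{\Sigma_0}(R)$.*

*Proof.* **Step 1: an ungraded algebra.** Let $H=k[\xi]/\xi^2$ with $|\xi|=-1$, and let $\partial=\partial/\partial\xi$. Put
$$B=\operatorname{End}(H)\otimes\Lambda\langle y_1,y_2\rangle,\qquad \nu=-\partial\otimes1+\xi\otimes y_1+\xi\partial\otimes y_2,$$
where $|y_1|=2$ and $|y_2|=1$.

Take a finite cell model of $B$ by Lemma 2.1. Adjoin a cocycle $\alpha$ and a generator making it cohomologous to a representative of $\nu$. We obtain a finite cell extension $B^+$ of $k\langle\alpha\rangle$, with a quasi-isomorphism $B^+\to B$ sending $\alpha$ to $\nu$. Let $b$ run over the generators of $B^+$ other than $\alpha$.

Let $k[t,\varepsilon]$ be the Koszul algebra, with $|\varepsilon|=-1$ and $d\varepsilon=t$. Let $\Gamma^\circ$ be the free $k[t]$-algebra on $\alpha$ and symbols $b_0,b_1$. Give it the differential for which
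$$B^+\longrightarrow k[t,\varepsilon]\otimes_{k[t]}\Gamma^\circ,\qquad \alpha\mapsto\alpha,\quad b\mapsto b_0+\varepsilon b_1$$
is a dg homomorphism. Explicitly, $db_0=(db)_0-tb_1$ and $db_1=-(db)_1$. So this differential has the form $d_0+td_1$. Finally put
$$\Gamma=\Gamma^\circ\langle w\rangle/(wt-tw-1),\qquad |w|=0,\qquad dw=\alpha.$$

For a cofibrant $\Lambda$-module $V$, let $M(V)=k[t,\eta]\otimes V$, where $k[t,\eta]$ is a second copy of the Koszul algebra. Setting $\xi=\eta-\varepsilon$ gives an isomorphism of complexes
$$k[t,\varepsilon]\otimes_{k[t]}M(V)=k[t,\varepsilon]\otimes H\otimes V.$$
The algebra $B^+$ acts on the right side through $B$, with $y_1=y_2=0$. This makes $M(V)$ a $\Gamma^\circ$-module on which $\alpha=-\partial_\eta$. Since $[d,\partial_t]=-\partial_\eta$, setting $w=\partial_t$ makes it a dg $\Gamma$-module. Its cohomology is that of $V$, with $t$ acting as zero.

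**Step 2: the functor $V\mapsto M(V)$ is fully faithful.** Write $M=M(V)$ and $M'=M(V')$. The kernel of $\Gamma\otimes_{k[t]}\Gamma\to\Gamma$ is an iterated extension of shifts of $\Gamma\otimes_{k[t]}\Gamma$, one for each of $w,\alpha,b_0,b_1$. Hence $\operatorname{RHom}_\Gamma(M,M')$ is the fibre of the commutator map
$$\operatorname{Hom}_{k[t]}(M,M')\longrightarrow\operatorname{Der}_{k[t]}(\Gamma,\operatorname{Hom}_k(M,M')).$$
A derivation here is freely determined by its values on $w,\alpha,b_0,b_1$, which are $k[t]$-linear maps. Similar descriptions hold for $B^+$, for $k\langle\alpha\rangle$, and for the subalgebra $\Gamma_1\subset\Gamma$ generated by $t,w,\alpha$.

Tensoring with $k[t,\varepsilon]$ and then reducing modulo $(t,\varepsilon)$ gives a commutative square
$$\begin{array}{ccc}
\operatorname{RHom}_\Gamma(M,M')&\longrightarrow&\operatorname{RHom}_{B^+}(H\otimes V,H\otimes V')\\
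\downarrow&&\downarrow\\
\operatorname{RHom}_{\Gamma_1}(M,M')&\longrightarrow&\operatorname{RHom}_{k\langle\alpha\rangle}(H\otimes V,H\otimes V').
\end{array}$$
It is homotopy cartesian. Indeed, the vertical maps are surjective. Each $b$ contributes $k[t,\varepsilon]\otimes\operatorname{Hom}_k(H\otimes V,H\otimes V')$ to the left kernel, and the reduction of this complex to the right kernel, and these are quasi-isomorphic.

Put $Q=\operatorname{Hom}_k(V,V')$. The lower right corner is $Q$ tensored with the fibre of $[\partial,-]$ on $\operatorname{End}(H)$. This operator has kernel $\langle1,\partial\rangle$ and cokernel $\langle\xi,\xi\partial\rangle$.

Since $dw=\alpha$, the contributions of $w$ and $\alpha$ to the lower left corner cancel. That corner is therefore
$$\operatorname{Hom}_{k[t]}(M,M')\simeq\langle1,\partial_\eta\rangle\otimes Q,$$
which accounts exactly for the kernel.

Let $Y$ be the fibre of the restriction map
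$$\operatorname{RHom}_B(H\otimes V,H\otimes V')\longrightarrow\operatorname{RHom}_\Lambda(V,V').$$
It consists of the derivations vanishing on $\operatorname{End}(H)\otimes\Lambda$. These are determined by values $f_1,f_2\in Q$ on $y_1,y_2$, and they send $\nu$ to $\pm\xi\otimes f_1\pm\xi\partial\otimes f_2$. So $Y$ accounts exactly for the cokernel.

Thus $\operatorname{RHom}_{\Gamma_1}(M,M')\oplus Y$ maps quasi-isomorphically to the lower right corner. By the cartesian square, $\operatorname{RHom}_\Gamma(M,M')\to\operatorname{RHom}_\Lambda(V,V')$ is a quasi-isomorphism. It is left inverse to the map induced by our functor, which proves the claim.

**Step 3: truncation.** Give $t$ weight zero. Give $\alpha,b_0,b_1$ positive weights such that $d$ does not increase weight. Let $m$ be the largest of these, and give $w$ weight $m$. Form the Rees algebra $\widehat\Gamma\subset\Gamma[a]$ of this filtration.

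The bimodule resolution of Step 2 applies to $\widehat\Gamma$ over $k[a,t]$. Each $\widehat\Gamma\otimes_{k[a,t]}\widehat\Gamma$ is the cone of a map of weight zero between two copies of $\widehat\Gamma\otimes_{k[a]}\widehat\Gamma$. So Lemma 2.4 applies with $\mathbb L=0$ and $L=m$.

We obtain an embedding of $\mathcal P$ in $D^0_{[0,m]}(\widehat\Gamma_{\leq m})$, since the truncation does not affect the bar complex in weights $\leq m$. Here
$$\widehat\Gamma_{\leq m}=\bar R[t]\oplus k[t]w$$
for a finite-dimensional graded algebra $\bar R=\bigoplus_{i=0}^m\bar R_i$ with $\bar R_0=k$. We have $wt-tw=\iota$ with $\iota=a^m$. We write $\alpha$ again for $dw\in\bar R_m$.

Now lower all cohomological degrees in weight $i$ by $2ci$, for a large integer $c$. This does not change the graded module category. It places $\bar R$ in cohomological degrees $\leq0$, and gives $p=2cm$.

**Step 4: a free model.** Consider the dg Lie algebra of triangular matrices
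$$\mathfrak r=\bigoplus_{0\leq i<j\leq m}\bar R_{j-i}[t]\,E_{ji},\qquad\deg E_{ji}=e_j-e_i.$$
Quillen's construction [Qu, Appendix B] resolves $\mathfrak r$ by the free graded Lie algebra over $k[t]$ on its desuspended reduced Chevalley–Eilenberg chains. Write $G[t]$ for the generators of weight $\leq m$. Then (1) and (2) hold, with $\iota$ and $\alpha$ placed in the corner $E_{m0}$.

A graded $\widehat\Gamma_{\leq m}$-module $\bigoplus_{i=0}^mM_i$ becomes an $R$-module when $M_i$ is placed in degree $e_i$. To prove full faithfulness, compare the bar complexes relative to $k[t]$, first without $w$.

In degree $e_j-e_i$, the bar complex of $T(G)[t]$ is quasi-isomorphic to the Chevalley–Eilenberg complex of $\mathfrak r$. Positive roots with sum $e_j-e_i$ form a path from $i$ to $j$. So this complex is exactly the bar complex of $\bar R[t]$ in weight $j-i$, and this identification is the one induced by our functor. Adjoining $w$ extends both sides by the same term $k[t]w$ when $(i,j)=(0,m)$, and changes nothing otherwise. This proves (3). ∎

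### 3.2. Roots of unity from quadratic equations

Fix $r\geq2$, and let $K$ be a large integer. All constants in $O(\cdot)$ depend only on $r$ and the data of Proposition 3.1.

Let $S$ be the free graded commutative algebra on $h$ and $a_{i,j}$ ($1\leq i\leq r$, $0\leq j\leq K$) in cohomological degree $0$, and on $\rho_{i,j}$ ($1\leq i\leq r$, $0\leq j<K$) in cohomological degree $-1$. With the convention $a_{0,0}=1$ and $a_{0,K}=h$, put
$$d\rho_{i,j}=a_{i-1,0}\,a_{i,j+1}-a_{i-1,K}\,a_{i,j},\qquad\tau=a_{r,K}-a_{r,0}.$$

Let $\mathbb L_1=\mathbb L_0\oplus\bigoplus_{i=1}^r\mathbb Zf_i$ and $f_0=0$. Set
$$\deg h=0,\qquad \deg a_{i,j}=f_i,\qquad \deg\rho_{i,j}=f_{i-1}+f_i.$$
Add $-|g|f_r$ to the degree of each $g\in G$, and add $(p-1)f_r$ to the degree of $w$.

Let $S'$ be the module of Kähler differentials of $S$ over $k[a_{1,0},\dots,a_{r,0}]$. Shift it so that the universal derivation $s\mapsto s'$ has the same degrees as $w$. Define
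$$C=\bigl(S\otimes T(G)_{\leq m}\ \oplus\ S'\ \oplus\ Sw\bigr)\big/\,S(\tau'-\iota).$$
Here $S$ commutes with $G$ and $S'$ in the graded sense, products of weight greater than $m$ vanish, and
$$ws-sw=s',\qquad dw=\alpha,\qquad dg=a_{r,0}\,d_0g+\tau\,d_1g.$$
The elements $a_{i,0}$ are central in $C$.

Choose $L\geq p$ so that all words in $G$ of weight $\leq m$ have cohomological degree $\geq-L$. Put $\Sigma=\Sigma_0\times[0,L]^r\subset\mathbb L_1$. This set does not depend on $K$.

**Proposition 3.2.** *If $z^{K^r}=1$, then $\mathcal P$ embeds fully faithfully in $D^z_\Sigma(C)$.*

*Proof.* For $1\leq i\leq r$, let $S_i$ be obtained from $S$ by the substitutions
$$a_{l,0}=1\quad(l<i),\qquad a_{l,j}=h^{jK^{l-1}}a_{l,0},\quad\rho_{l,j}=0\quad(l\leq i).$$
Form $C_i$ from $S_i$ as we formed $C$ from $S$, forgetting $f_1,\dots,f_{i-1}$.

After a triangular change of variables, the maps $S\to S_1$ and $S_i/(a_{i,0}-1)\to S_{i+1}$ only remove pairs $(\rho,d\rho)$ of free generators. They therefore induce quasi-isomorphisms
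$$C\longrightarrow C_1,\qquad C_i/(a_{i,0}-1)\longrightarrow C_{i+1}.$$

In $C_r/(a_{r,0}-1)$ we have $\tau=h^{K^r}-1$, which is a local coordinate at $h=z$. The completion of this algebra at $h=z$ is thus the completion of $R$ at $t=0$. Completion is a flat base change that fixes the one-dimensional modules, so it preserves their Ext groups. Hence $\mathcal P$ embeds in $D^z_{\Sigma_0}(C_r/(a_{r,0}-1))$.

Now apply Lemma 2.4 to $(C_i,a_{i,0})$ for $i=r,r-1,\dots,1$, using the bar resolution over $k[a_{i,0}]$.

For $i=r$, a bar generator of weight $\leq m$ has $f_r$-degree at most $L$, by the choice of $L$. For $i<r$, each element of the monomial basis of $C_i$ over $k[a_{i,0}]$ has $f_i$-degree at most its $f_{i+1}$-degree. The same inequality holds for bar generators, and only those of $f_{i+1}$-degree at most $L$ matter. So the hypothesis of the lemma holds at every step. ∎

### 3.3. Removing the differential

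Let $E$ be a vector space of dimension $q=rL+1$, and let $X=E^*$. Choose dual bases $s_i$ of $E$ and $x^i$ of $X$. Let $\mathfrak n\subset\mathfrak{gl}(E)$ be the strictly triangular subalgebra, and put $\mathfrak x=X\rtimes\mathfrak n$. Fix a homogeneous basis of $G$ containing $\iota$ and $\alpha$.

**The differential as an action of $X$.** Replace each generator $y$ of $S\otimes T(G)$ by the space $y\otimes\bigwedge^{-|y|}E$, placed in cohomological degree zero. Let $J_0$ be the algebra generated by these spaces, subject only to the condition that those coming from $S$ are central.

Place $X$ in cohomological degree $-1$ inside $\bigwedge X$. There is a graded homomorphism
$$\psi:S\otimes T(G)\to\textstyle\bigwedge X\otimes J_0,\qquad \psi(y)=\sum_{|I|=-|y|}x^I\otimes(y\otimes s_I).$$
For $x\in X$, define a derivation $\delta_x$ of $J_0$ by
$$\delta_x\psi(y)=x\,\psi(dy).\tag{3.1}$$
Both sides are $\psi$-derivations in $y$, so (3.1) holds for all $y$ once it is imposed on generators. Since $d^2=0$, each $\delta_x\delta_{x'}$ kills the generators of $J_0$. Hence the $\delta_x$ commute.

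**The commutator with $w$ as a translation.** Put $W=\bigwedge^pE$. Assign to each generator an *order*:

- $o(y)=0$ for the $a_{i,0}$, for $\iota$ and for $\alpha$;
- $o(y)=1$ for $h$ and the other $a_{i,j}$;
- $o(y)=2$ for the $\rho_{i,j}$;
- $o(g)=-|g|$ for the remaining basis elements of $G$.

Form $J$ like $J_0$, but from the generating spaces
$$y\otimes\textstyle\bigwedge^{-|y|}E\otimes\bigl(\operatorname{Sym}W/\operatorname{Sym}^{>o(y)}W\bigr).$$
For $v\in W$, let $\mathrm{ev}_v:J_0\to J$ be the homomorphism $y\otimes\omega\mapsto y\otimes\omega\otimes\exp(v)$.

The orders are chosen so that $\mathrm{ev}_v\delta_x(y\otimes\omega)$ has degree at most $o(y)$ in $v$. For example, $dg$ is a sum of words of total order at most $-|g|-1$, with coefficients of order at most one. So there are unique derivations $\delta_x$ of $J$ with $\delta_x\mathrm{ev}_v=\mathrm{ev}_v\delta_x$ for all $v$.

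For $u\in W$, multiplication by $u$ on $\operatorname{Sym}W$ defines a derivation $\partial_u$ of $J$. The composite $\partial_u\mathrm{ev}_v$ is the derivative of $\mathrm{ev}_v$ in the direction $u$. It follows that all the $\delta_x$ and $\partial_u$ commute.

**The algebra $U$.** The free factor of $J$ is the enveloping algebra of a free Lie algebra. Replace this Lie algebra by its finite-dimensional nilpotent quotient $\mathfrak f$, in which a bracket vanishes when its letters come from elements of $G$ of total weight greater than $m$. Also impose
$$a_{r,K}\otimes1\otimes u=\iota\otimes u\otimes1\qquad(u\in W).$$
Both sides are central generators killed by all the $\delta_x$ and $\partial_u$. So these derivations descend to the resulting algebra $\bar J$.

Let $\widetilde U$ be obtained from $\bar J$ by adjoining commuting variables $w_u$, linear in $u\in W$, with $[w_u,-]=\partial_u$. Put $\psi(w)=\sum_{|I|=p}x^I\otimes w_{s_I}$, and extend $\delta_x$ by (3.1). The extensions are commuting derivations, because $\delta_xw_u$ lies in the central subspace $\alpha\otimes\bigwedge^{p-1}E$, which every $\delta_x$ kills. The construction is $GL(E)$-equivariant, so we may define
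$$U=\widetilde U\rtimes U(\mathfrak x).$$

This algebra is graded by $\mathbb L=\mathbb L_1\oplus\mathbb Z^q$, where $\mathbb Z^q$ records the action of the diagonal torus of $GL(E)$. Each factor $W$ in $\operatorname{Sym}W$ carries the $\mathbb L_1$-degree of $w$. We regard $\Sigma$ as a subset of $\mathbb L$.

**Lemma 3.3.** *The algebra $U$ is a quadratic Ore algebra, with all $\sigma_j=\mathrm{id}$, on $O(K)$ homogeneous generators. Their degrees lie in a finite set independent of $K$. Some linear form is positive on the degrees of all generators other than $h$. The operator $\operatorname{ad}h$ is locally nilpotent.*

*Proof.* Adjoin the generators in the following order: the central variables of $\bar J$, the rest of $\mathfrak f$ along a central series, then $W$, then $X$, and finally $\mathfrak n$ along a central series.

The only commutators that are not linear are given by the $\delta_x$. These are quadratic on the variables coming from the $\rho_{i,j}$. By Proposition 3.1(1), $\delta_x(\mathfrak f)$ is spanned by products of one central variable and one element of $\mathfrak f$, so it is quadratic too.

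Only the number of variables coming from $S$ depends on $K$, and it does so linearly. For the linear form, first take one that is positive on $X$ and $\mathfrak n$. Then add a large multiple of the sum of the weight and all the $f_i$-degrees.

Finally, $h$ commutes with every generator except the $w_u$, and it commutes with $[w_u,h]$. ∎

**Proposition 3.4.** *For each $z\in k$ there is a fully faithful functor $D^z_\Sigma(C)\to D^z_\Sigma(U)$.*

*Proof.* **Step 1: the functor.** Let $\Omega=\operatorname{Sym}E\otimes\bigwedge E$ be the de Rham complex of the affine space $X$. The Lie algebra $\mathfrak x$ acts on it, with $X$ acting by translations.

In $\bigwedge X\otimes\Omega$, put $s=\sum x^is_i$ and $\theta=-ds$. For $y\in C$ with $|y|=-l$, define
$$\Psi(y)=\theta^ly+\theta^{l-1}s\,dy\ \in\ \textstyle\bigwedge X\otimes\Omega\otimes C.$$
When $l=0$ we have $dy=0$, and the second term is omitted. Since $s^2=0$, the map $\Psi$ is multiplicative. Its values are cocycles. The Lie derivative along $x\in X$ sends $\Psi(y)$ to $x\Psi(dy)$.

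Define $\varphi:\widetilde U\to\Omega\otimes C$ to be zero in weights greater than $m$, and to satisfy $(1\otimes\varphi)\psi=\Psi$ on $S\otimes T(G)$ and on $w$. The only other generators of weight $\leq m$ are the commutators $y\otimes\omega\otimes u=[w_u,y\otimes\omega]$, with $y$ a generator of $S$. Send them to the corresponding commutators.

The relations of $\widetilde U_{\leq m}$ are respected, because $S$ commutes with $G$ and $S'$, the $a_{i,0}$ are central, and $a_{r,K}'=\iota$. By (3.1), $\varphi$ is $\mathfrak x$-equivariant. Its values are cocycles of cohomological degree zero.

Hence $\Omega\otimes M$ is a complex of graded $U$-modules for every graded dg $C$-module $M$. It has the same cohomology as $M$. Our functor is $M\mapsto\Omega\otimes M$.

**Step 2: reduction to associated graded algebras.** Augment $C$ and $\widetilde U$ by $h\mapsto z$, and write $\mathsf B$ for the bar construction. The inclusion $k\to\Omega$ is a quasi-isomorphism of $U$-modules. So we must show that the map
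$$\operatorname{Hom}(\mathsf BC,k)\longrightarrow C^\bullet\bigl(\mathfrak x,\operatorname{Hom}(\mathsf B\widetilde U,\Omega)\bigr)\tag{3.2}$$
induced by $\varphi$ is a quasi-isomorphism in the degrees $\Sigma-\Sigma$. The target is the Chevalley–Eilenberg cochain complex. Only weights $\leq m$, and only the torus-invariant part, are involved.

Use $h-z$ as a generator in place of $h$, and put $\kappa=m+2$. Give each generator $y$ of $S\otimes T(G)$, and also $y=w$, the *height* $\kappa^{-|y|}$. Give a generator $y'$ the height $\kappa^{-|y|}+\kappa^p-1$; this agrees with $a_{r,K}'=\iota$. Give the generators of $\widetilde U_{\leq m}$ the corresponding heights.

The map $\varphi$ respects the resulting increasing filtrations. The differential of $C$ and the $\delta_x$ lower height, and $y'$ has smaller height than $wy$.

Let $\mathcal Y$ consist of $w$, the generators of $S$, and their nonzero derivatives other than $a_{r,K}'$. In weights $\leq m$ we get
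$$\operatorname{gr}C=\operatorname{Sym}(k\mathcal Y)\otimes T(G),\qquad\operatorname{gr}\widetilde U=\operatorname{Sym}\Bigl(\bigoplus_{y\in\mathcal Y}y\otimes V_y\Bigr)\otimes T\Bigl(\bigoplus_gg\otimes V_g\Bigr).$$
The first algebra has zero differential, and $X$ acts trivially on the second. Here $V_y=\bigwedge^{-|y|}E$, except that $V_y=E\otimes W$ for $y=\rho_{i,j}'$. Moreover
$$\operatorname{gr}\varphi\,(y\otimes v)=\mu_y(v)\otimes y,$$
where $\mu_y:V_y\to\bigwedge^{-|y|}E\subset\Omega$ is a nonzero equivariant map to the constant forms.

The filtrations on the bar constructions are exhaustive and bounded below. It is therefore enough to treat the associated graded version of (3.2).

**Step 3: invariant theory.** The $X$-cohomology of each $\Omega^l$ is $\bigwedge^lE$, concentrated in degree zero. By Kostant's theorem [Ko], for a finite-dimensional $GL(E)$-module $V$, the torus-invariant part of $H^\bullet(\mathfrak n,V)$ is $V^{GL(E)}$, again in degree zero. On cohomology our map thus becomes
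$$\operatorname{Tor}^{\operatorname{gr}C}(k,k)^*\longrightarrow\operatorname{Hom}_{GL(E)}\bigl(\operatorname{Tor}^{\operatorname{gr}\widetilde U}(k,k),\textstyle\bigwedge E\bigr).\tag{3.3}$$
In the relevant degrees, the two Tor spaces are
$$\operatorname{Sym}(k\mathcal Y[1])\otimes(k\oplus G[1])\quad\text{and}\quad\textstyle\bigwedge\bigl(\bigoplus_y y\otimes V_y\bigr)\otimes\bigl(k\oplus\bigoplus_g g\otimes V_g\bigr).$$

Let $y_1,\dots,y_j$ be generators whose degrees add up to an element of $\Sigma-\Sigma$, and put $l=-\sum|y_i|$. For each generator, $-|y|$ is at most the sum of its $f_i$-degrees, with a possible excess of one for $w$ and the derivatives. These last have weight $m$, so at most one of them occurs. Hence $l\leq rL+1=q$.

The module $V_{y_1}\otimes\dots\otimes V_{y_j}$ is a quotient of $E^{\otimes l}$, in which $\bigwedge^lE$ occurs exactly once. Therefore
$$\operatorname{Hom}_{GL(E)}\bigl(V_{y_1}\otimes\dots\otimes V_{y_j},\textstyle\bigwedge E\bigr)$$
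is one-dimensional, spanned by $\mu_{y_1}\wedge\dots\wedge\mu_{y_j}$. Permuting the factors changes this element by the Koszul sign of the $y_i$. Taking anti-invariants under permutations of the factors from $\mathcal Y$ shows that (3.3) is bijective. ∎

### 3.4. Proof of Theorem 1.3

**Theorem 3.5.** *Fix $r\geq2$. For every sufficiently large $K$ there is a noncommutative $\mathbb P^n$ with $n=O(K)$ which has $K^{r-2}$ pairwise completely orthogonal admissible subcategories equivalent to $\mathcal P$. They lie in the triangulated subcategory generated by finitely many point modules. Taking $r=d+3$ gives Theorem 1.3.*

*Proof.* Choose an integral linear form $\ell$ on $\mathbb L$, positive on the degrees of the generators of $U$ other than $h$, with the following property:

$(*)$ If $\lambda$ is a sum of degrees of generators, $\sigma,\sigma'\in\Sigma$ and $\ell(\lambda)=\ell(\sigma'-\sigma)$, then $\lambda=\sigma'-\sigma$.

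To find it, use Lemma 3.3 to choose a positive real form with rationally independent coefficients. Only finitely many $\lambda$ have bounded value, so a nearby rational form satisfies $(*)$. Then clear denominators. The form $\ell$ does not depend on $K$.

Put $N=K^2$, and let $\zeta$ be a primitive $N$-th root of unity. Define a further $\mathbb Z/N$-grading $\gamma$ by
$$\gamma(h)=1,\qquad\gamma(a_{i,j})=jK^{i-1},\qquad\gamma(\rho_{i,j})=(j+1)K^{i-1},$$
with $\gamma=0$ on $G$, $w$, $E$ and $\mathfrak x$. Each $d\rho_{i,j}$ is homogeneous of the same degree as $\rho_{i,j}$. Also $\gamma(\tau)=0$, because $N$ divides $K^r$. So $\gamma$ is a grading of $U$.

Following Zhang [Zh], let $U^\zeta$ be $U$ with the product
$$u*v=\zeta^{\gamma(u)\ell(\deg v)}uv.$$
It is again a quadratic Ore algebra on $n=O(K)$ generators. The same formula identifies $\mathbb L$-graded $U$-modules with $\mathbb L$-graded $U^\zeta$-modules. Let $F$ be this equivalence followed by forgetting the grading.

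On $Fk^z_\sigma$, the element $h$ acts by $z\zeta^{\ell(\sigma)}$. Since $U^\zeta$ is noetherian, ungraded Ext is the direct sum of graded Ext over all shifts. Hence
$$\operatorname{Ext}^\bullet_{U^\zeta}(Fk^z_\sigma,Fk^{z'}_{\sigma'})=\bigoplus_{\mu\in\mathbb L}\operatorname{Ext}^\bullet_{\operatorname{Gr}U}(k^z_\sigma,k^{z_\mu}_\mu),\qquad z_\mu=z'\zeta^{\ell(\sigma'-\mu)}.\tag{3.4}$$
A nonzero summand must satisfy two conditions.

First, $z_\mu=z$. Indeed, the powers of $h-z$ form an Ore set, as $\operatorname{ad}h$ is locally nilpotent. Localization at this set kills $k^z_\sigma$, whereas $k^{z_\mu}_\mu$ is a module over the localization when $z_\mu\neq z$.

Second, $\mu-\sigma$ is a sum of degrees of *distinct* generators. Indeed, rapidly increasing heights on the generators give a filtration of $U$ whose associated graded algebra is a polynomial ring. So $\operatorname{Tor}^U(k,k)$, for the augmentation $h\mapsto z$, is a subquotient of the exterior algebra on the generators. In particular $\ell(\mu-\sigma)=O(K)$.

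Let $\sigma,\sigma'\in\Sigma$. If $z^N\neq z'^N$, the first condition shows that (3.4) vanishes. If $z=z'$, it gives
$$\ell(\mu-\sigma)\equiv\ell(\sigma'-\sigma)\pmod{K^2}.$$
Both sides are $O(K)$ in absolute value, so they are equal for large $K$. By $(*)$ we get $\mu=\sigma'$. Thus $F$ is fully faithful on $D^z_\Sigma(U)$.

Let $z$ run through representatives of the $K^{r-2}$ cosets of the $N$-th roots of unity in the $K^r$-th roots of unity. By Propositions 3.2 and 3.4, we obtain $K^{r-2}$ completely orthogonal copies of $\mathcal P$ in $D(U^\zeta)$. They lie in the triangulated subcategory generated by the finitely many one-dimensional modules $Fk^z_\sigma$.

Lemma 2.2 embeds this subcategory in the derived category of a noncommutative $\mathbb P^n$, taking its generators to point modules. Each copy of $\mathcal P$ is admissible there because $\mathcal P$ is saturated. ∎

**Remark 3.6.** The proof of Theorem 1.2 uses the fact that the points on a central divisor form a spanning class. Our phantoms restrict to zero on the central hyperplane $u_0=0$, so that hyperplane cannot detect them.

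## Appendix A. Proof of Lemma 2.1

We work with homotopy colimits of small pretriangulated dg categories, without idempotent completion. Write $\operatorname{Tw}$ for the pretriangulated hull.

Recall the two kinds of cells [Ta]. An *object cell* freely adjoins an object. A *morphism cell* freely adjoins a null-homotopy of a closed morphism, which may be zero. Call a functor *finite* if it is a finite composite of cell attachments, and *cellular* if only morphism cells are needed.

The quotient by a single object is cellular [Dr]. Hence so is freely adjoining an isomorphism between two objects: adjoin a closed morphism, and then take the quotient by its cone.

**Lemma A.1.** *If $\mathcal T\to\mathcal A$ is finite and $\mathcal T\to\mathcal C$ is cellular, then every functor $\mathcal A\to\mathcal C$ under $\mathcal T$ is cellular.*

*Proof.* We first show that the codiagonal $\mathcal A\sqcup_{\mathcal T}\mathcal A\to\mathcal A$ is cellular. For one object cell, it adjoins an isomorphism between the two copies of the object. For one morphism cell, it kills the difference of the two null-homotopies. The general case follows, since the codiagonal of a composite is a composite of pushouts of the codiagonals of its factors.

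Now factor the given functor as
$$\mathcal A\longrightarrow\mathcal A\sqcup_{\mathcal T}\mathcal C\longrightarrow\mathcal C.$$
The first arrow is a pushout of $\mathcal T\to\mathcal C$. The second is a pushout of the codiagonal. ∎

*Proof of Lemma 2.1.* Replacing $\mathcal P$ by its opposite if necessary, regard $\Lambda$ as the endomorphism algebra of a split-generator $P$. Put $P_H=H\otimes P$.

By Thomason's theorem [Th, Theorem 2.1], strictly full dense triangulated subcategories correspond to subgroups of $K_0$. Since $K_0(\mathcal P)=0$, we get
$$\mathcal P=\operatorname{Tw}(P)=\operatorname{Tw}(P_H),$$
without taking summands. Let $\mathcal C$ be obtained from $\mathcal P$ by adjoining closed endomorphisms $y_1,y_2$ of $P$. The algebra in the lemma is $\operatorname{End}_{\mathcal C}(P_H)$.

Let $\mathcal E\supset\mathcal P$ have a full exceptional collection $E_1,\dots,E_s$, and let $\mathcal T$ be the free pretriangulated category on $s$ objects. The functor $\mathcal T\to\mathcal E$ is cellular, because the cobar–bar resolution of the minimal directed model has finitely many generators. The category $\mathcal P$ is the quotient of $\mathcal E$ by a split-generator of its orthogonal complement. Hence $\mathcal T\to\mathcal C$ is cellular.

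Write the images of the $E_i$ as one-sided twisted complexes on $P_H$. Let $B_0$ be the free algebra on the matrix entries of their twisting differentials, with differential given by the Maurer–Cartan equations. It is a finite cell algebra. We get a functor $\operatorname{Tw}(B_0)\to\mathcal C$, together with objects $T_i$ lifting the images of the $E_i$.

These objects define a functor $\mathcal T\to\operatorname{Tw}(B_0)$. It is finite: adjoin one object, then the cells of $B_0$, then an isomorphism from the $i$-th generator of $\mathcal T$ to $T_i$ for each $i$. By Lemma A.1, the functor $\operatorname{Tw}(B_0)\to\mathcal C$ is cellular.

Finally, attaching a morphism cell between two twisted complexes over a finite cell algebra amounts to adjoining the finitely many matrix entries of the null-homotopy. As the complexes are one-sided, the new algebra is again finite cell. By induction, $\operatorname{End}_{\mathcal C}(P_H)$ has a finite cell model. ∎
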